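\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\Co}{\mathring{\mathsf{C}}}
\newcommand{\Cone}{\mathsf{Cone}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\idx}{index}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Question}[equation]{Question}
\theoremstyle{definition}
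\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\title{A short construction of the expander degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of the theorem of Bamler and Chen that 4-dimensional, asymptotically conical gradient expanding solitons with non-negative scalar curvature are counted by an integer-valued degree. The theorem implies that every cone over $S^3/\Gamma$ with non-negative scalar curvature is the asymptotic cone of such a soliton on $\IR^4/\Gamma$.

The proof is built on local parabolic Schauder theory, the maximum principle and the Brouwer degree. It also shows that an expanding soliton that is asymptotic to a cone is automatically gradient, which answers a question of Bamler and Chen.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and brief summary of the main results}
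A 4-dimensional Ricci flow can pinch down to a cone. A natural way to restart it is to insert an expanding soliton that comes out of the same cone. This leads to the following problem.

\begin{Question}
Which 4-dimensional cones with non-negative scalar curvature are asymptotic cones of gradient expanding solitons?
\end{Question}

Bamler and Chen \cite{BC} proved that all such cones over spherical space forms are. They deduced this from an integer invariant, the \emph{expander degree}, which counts with signs the solitons on a given orbifold that are asymptotic to a given cone. Their construction passes through non-gradient solitons over generalized cones. It uses weighted Schauder theory with unbounded coefficients, unique continuation at infinity, a continuity method for the gradient condition, real-analytic varieties, a change of index formula and entropy bounds on cones.

We prove their main theorem, under the same hypotheses and with integer coefficients, without any of these tools.

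\subsection{Historical context}
Expanders coming out of cones were constructed under positivity assumptions on the curvature by Schulze and Simon \cite{SS}, Deruelle \cite{De} and Chan, Lee and Peachey \cite{CLP}. For the K\"ahler case see \cite{CDS}. Degree theories for geometric boundary value problems were developed by White \cite{Wh}, Anderson \cite{An08} and Bernstein and Wang \cite{BW}, on foundations that include \cite{ET}. For developments since \cite{BC} see \cite{Ra,BCC,DOS}.

The closest earlier work is \cite{BC} itself. From it we take the formulation of the problem, the interplay between the DeTurck gauge and a gauge at infinity, the regularity argument in Lemma~\ref{Lem_regularity}(a), and the outline of the compactness proof apart from non-collapsing. The exclusion of ALE spaces follows \cite{An08,CH,Zh}. We reprove what we need, and no result of \cite{BC} is used.

Other ideas come from the following sources. Jia and \v{S}ver\'ak \cite{JS} combined regularity at the initial time with degree theory to construct self-similar solutions of the Navier--Stokes equations. The heat flow of the squared distance to the vertex is used as a substitute for a soliton potential in \cite{DSS,CLP}. Drift equations for vector fields on solitons appear in \cite{Br,De}. Lemma~\ref{Lem_scal} is due to Chan \cite{Ch} and, in the present setting, to \cite{BC}. Our slices follow Ebin \cite{Eb}, the finite dimensional perturbation follows Kuranishi, and Lemma~\ref{Lem_L} is a form of the Birman--Schwinger principle.

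\subsection{Description of the degree theory and statement of the results}\label{subsec_results}
Throughout, $X$ is a compact, connected, smooth 4-orbifold with isolated singularities and boundary $N\neq\emptyset$. As in \cite{BC} we assume:
\begin{enumerate}[label=(\arabic*)]
\item $N$ is a smooth manifold that carries a metric of positive scalar curvature.
\item Some orbifold cover $\hat X\to X$, possibly infinite, is a manifold with $H_2(\hat X;\IZ)=0$ and $H_1(\hat X;\IZ)$ torsion free.
\end{enumerate}
Let $M$ and $\hat M$ be the interiors of $X$ and $\hat X$. A collar identifies a neighborhood of infinity in $M$ with $(1,\infty)\times N$, with first coordinate $r$. Fix $30\le k\le\infty$. Let $\Cone^k$ be the space of cone metrics $\gamma=dr^2+r^2h$ with $h\in C^k(N)$, and let $\Cone^k_{R\ge0}$ consist of those with $R_\gamma\geq 0$. For a pair $p=(g,V)$ of a metric and a vector field put
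\[ E(p):=\Ric_g+\tfrac12\LL_Vg+\tfrac12 g . \]

\begin{Definition}\label{Def_M}
A \textbf{soliton asymptotic to $\gamma\in\Cone^k$} is a pair $p=(g,V)$ on $M$, with $g\in C^2$ and $V\in C^1$, such that $E(p)=0$, $V=-\frac12r\partial_r$ near infinity, and $r^j|\nabla^j(g-\gamma)|\to0$ as $r\to\infty$ for $j=0,1,2$. We let $\MM(\gamma)$ be the set of these, modulo $C^1$-diffeomorphisms that are the identity outside a compact set.
\end{Definition}

This is the definition in \cite[Section~3]{BC}. Let $\MM^k_{\mathrm{grad},R\ge0}(X)$ be the set of all such classes for which $V=\nabla f$ and $R_g\ge0$. Passing to the asymptotic cone defines a map
\[ \Pi:\MM^k_{\mathrm{grad},R\ge0}(X)\longrightarrow\Cone^k_{R\ge0}. \]
The \emph{Einstein operator} of a gradient soliton $p$ is $L_p=\triangle-\nabla_{\nabla f}+2\Rm$, acting on symmetric 2-tensors. Its kernel and index are taken in $L^2(e^{-f}dg)$. The main theorem is the following (Theorems 1.4 and 1.9 of \cite{BC}).

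\begin{Theorem}\label{Thm_main}
\begin{enumerate}[label=(\alph*)]
\item The map $\Pi$ is proper (see Proposition~\ref{Prop_proper} for the topology).
\item Let $\gamma\in\Cone^k_{R\ge0}$. By adding finitely many parameters to the soliton equation, $\Pi$ can be extended near $\Pi^{-1}(\gamma)$ so that it has a local Brouwer degree $\deg(X,\gamma)\in\IZ$. This integer is independent of the choice of the parameters.
\item The integer $\deg(X,\gamma)$ does not depend on $\gamma$, $k$ or the collar. It is therefore an invariant $\deg_{\exp}(X)$ of the smooth structure of $X$.
\item If $\ker L_p=0$ for all $p\in\Pi^{-1}(\gamma)$, then this set is finite and
\[ \deg_{\exp}(X)=\sum_{p\in\Pi^{-1}(\gamma)}(-1)^{\idx(-L_p)} . \]
In particular, $\Pi$ is surjective whenever $\deg_{\exp}(X)\ne0$.
\end{enumerate}
\end{Theorem}

We also recover the values of the degree that were found in \cite{BC}.

\begin{Theorem}\label{Thm_disk}
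We have $\deg_{\exp}(D^4/\Gamma)=1$ for every finite $\Gamma\subset SO(4)$ that acts freely on $S^3$. If $X$ has a finite orbifold cover with boundary $S^3$ and is not diffeomorphic to any $D^4/\Gamma$, then $\deg_{\exp}(X)=0$.
\end{Theorem}

\begin{Corollary}\label{Cor_exist}
Each $C^k$ cone over $S^3/\Gamma$ with non-negative scalar curvature is the asymptotic cone of a gradient expanding soliton on $\IR^4/\Gamma$ with non-negative scalar curvature.
\end{Corollary}

The next theorem answers \cite[Question~1.12]{BC} and is one of the reasons why our proof is short. It does not use assumptions (1) and (2).

\begin{Theorem}\label{Thm_gradient}
Every soliton that is asymptotic to a cone, in the sense of Definition~\ref{Def_M}, is gradient.
\end{Theorem}

\begin{Remark}
Our extension of $\Pi$ differs from the one in \cite{BC}, and we do not reprove the auxiliary theorems of that paper on generalized cones. By Theorem~\ref{Thm_main}(d), the two constructions give the same integer as soon as one cone is regular in the sense of that statement. This includes all cases of Theorem~\ref{Thm_disk}. We make no further comparison, and none is needed below.
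\end{Remark}

\subsection{Overview of the proof}
The proof rests on four observations.
\begin{itemize}
\item An expander is a self-similar solution of a parabolic initial value problem. If we measure it in parabolic H\"older norms on one compact piece of space-time, then the analysis at infinity becomes ordinary Schauder theory, and lower order terms are compact (Sections \ref{sec_prelim}, \ref{sec_space} and \ref{sec_gauge}).
\item The soliton field and the gradient of the heat flow of $-r^2/4$ solve the same linear equation with the same initial value, so they are equal (Section~\ref{sec_gradient}).
\item The potential is a bounded, strict subsolution of the drift Laplacian on the compact core. This bounds the diameter of the core, and volume comparison gives non-collapsing (Section~\ref{sec_proper}).
\item The cokernel of $L_p$ can be removed by compactly supported perturbations of the equation, and the perturbed solutions are oriented by the Leray--Schauder sign relative to the heat operator. Neither step varies the cone (Sections \ref{sec_L} and \ref{sec_main}).
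\end{itemize}

\section{Preliminaries}\label{sec_prelim}

\subsection{Conventions}
Near singular points, tensors, maps and equations are understood through local lifts. We extend $r$ to a smooth positive function on $M$ that is at most $1$ off the collar. We fix a smooth vector field $V_0$ that equals $-\frac12r\partial_r$ on $\{r\ge2\}$. Let $\delta_t$, $t>0$, be the flow of $V_0/t$ with $\delta_1=\id$. Thus $\delta_t(r,z)=(r/\sqrt t,z)$ for $r\ge2$ and $t\le1$. We write $\triangle_V=\triangle-\nabla_V$ and $\triangle_f=\triangle_{\nabla f}$.

For non-integer $m>0$, $C^m$ is the H\"older space of order $m$. It is the parabolic one if a time variable is present. On a compact domain, $c^m\subset C^m$ is the closure of the smooth functions. We use these spaces because they are separable and because composition and inversion of diffeomorphisms are continuous in them. The pullback $(\theta,T)\mapsto\theta^*T\in c^m$ is continuous on $c^{m+1}\times c^m$, and it is of class $C^1$ on $c^{m+1}\times c^{m+1}$.

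We use the Schauder theory of \cite[Chapters IV, VII]{LSU} in the following form.
\begin{itemize}
\item[(S)] Let $m>2$ and consider a linear parabolic system with scalar leading coefficients on a ball times $[0,t_0]$. Suppose that the coefficients and the right-hand side are in $c^{m-2}$. If a classical solution for $t>0$ is continuous up to $t=0$, with initial value in $c^m$, then it is in $c^m$ on every smaller ball times $[0,t_0]$.
\end{itemize}

\subsection{H\"older norms}
Let $T$ be a tensor field on $M$, and let $j$ be the number of its covariant indices minus the number of its contravariant ones. For $d\in\IZ$ set
\[ T^{[d]}(t):=t^{(d+j)/2}\,\delta_t^*T,\qquad A:=\{3\le r\le4\}. \]
The behavior of $T$ at infinity is the behavior of $T^{[d]}$ on $A$ as $t\to0$.

\begin{Definition}
$\CC^m_d$ is the Banach space of tensor fields $T$ of a given type with $T\in c^m(\{r\le5\})$ and $T^{[d]}\in c^m(A\times[0,1])$, with the sum of the two norms. The tensor $T^{[d]}(0)$ extends to a homogeneous tensor on $\IR_+\times N$ whose length scales like $r^d$. We call it the \textbf{initial value} of $T$. The subspace with initial value zero is $\Co^m_d$.
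\end{Definition}

By scaling, other annuli and shorter time intervals give equivalent norms, provided the first norm is taken over a correspondingly large compact set. Degrees add under products, and a derivative lowers both $m$ and $d$ by one. The inclusion $\CC^m_d\subset\CC^{m'}_d$ is compact for $m'<m$. For $m>2$, elements of $\Co^m_d$ are $O(r^{d-2})$. Every homogeneous $c^m$ tensor is an initial value, as one sees by cutting it off in $\{1<r<2\}$.

Let $\XX^m$ be the set of pairs $p=(g,V)$ such that $g\in\CC^m_0$ is a metric whose initial value $\Pi(p)$ is a cone metric, and $V-V_0\in\CC^{m-1}_{-1}$. It is a convex open subset of an affine Banach space. With $g(t):=g^{[0]}(t)$ and $W(t):=(V-V_0)^{[-1]}(t)$ we have
\begin{equation}\label{eq_spacetime}
2E(p)^{[-2]}=\partial_tg+2\Ric_{g(t)}+\LL_Wg(t).
\end{equation}
So $E:\XX^m\to\CC^{m-2}_{-2}$ is smooth. We fix
\[ \ell:=\tfrac92,\qquad \XX:=\XX^\ell,\qquad \XX^+:=\XX^{\ell+1}. \]

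\subsection{The heat operator}
The Lie derivative $\LL_V$ equals $\nabla_V$ plus the action of the endomorphism $\nabla V$. Let $D_V$ be obtained by keeping only the skew-symmetric part of $\nabla V$. Then $2\langle D_VT,T\rangle=V|T|^2$, and $D_V=\nabla_V$ on functions and whenever $V$ is a gradient. On tensors of degree $d$ we set
\[ H_p:=\triangle-D_V-\tfrac d2 . \]
This operator is natural under diffeomorphisms. In space-time it reads
\[ (H_pT)^{[d-2]}=(\triangle_{g(t)}-\partial_t-\LL_W)T^{[d]}+(\partial_tg+\LL_Wg)*T^{[d]} . \]
For $p\in\XX^m$ the coefficients are in $c^{m-2}$. So $H_p:\CC^m_d\to\CC^{m-2}_{d-2}$ is bounded and depends smoothly on $p$.

\begin{Lemma}\label{Lem_heat}
Let $m>2$, $p\in\XX^m$ and $d\in\{0,1,2\}$. Then $H_p:\Co^m_d\to\CC^{m-2}_{d-2}$ is invertible. Hence each homogeneous $c^m$ tensor of degree $d$ is the initial value of exactly one $T\in\CC^m_d$ with $H_pT=0$.
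\end{Lemma}

\begin{proof}
Wherever $T\ne0$ we have $(\triangle_V-\frac d2)|T|\ge-|H_pT|$. Moreover,
\begin{equation}\label{eq_barrier}
\triangle_Vr^a=\big(\tfrac a2+O(r^{-2})\big)r^a .
\end{equation}
So there is a smooth, compactly supported $\beta\ge0$ with $(\triangle_V-\frac d2-\beta)r^a\le-\frac14r^a$ for $a=d-1$ and $a=d-2$.

The maximum principle for $|T|/r^{d-1}$ shows that $H_p-\beta$ is injective on $\Co^m_d$. Given $S\in\CC^{m-2}_{d-2}$, solve $(H_p-\beta)T=S$ on $\{r\le\rho\}$ with zero boundary values. The maximum principle for $|T|/r^{d-2}$ shows that this is possible and that $|T|\le Cr^{d-2}$, independently of $\rho$. As $\rho\to\infty$ we obtain a solution on $M$ with $T^{[d]}=O(t)$. It lies in $\Co^m_d$ by (S). So $H_p-\beta$ is invertible. Multiplication by $\beta$ is compact, so $H_p$ is Fredholm of index zero.

Suppose that $H_pT=0$ with $T\in\Co^m_d$. If $d\le1$, then $T\to0$ at infinity, so $T=0$ by the maximum principle. If $d=2$, then $T$ is bounded and $(\triangle_V-1)(r+C)<0$ for large $C$. So $|T|\le\eps(r+C)$ for all $\eps>0$.
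\end{proof}

\section{The space of expanding solitons}\label{sec_space}
In this section we identify $\MM(\gamma)$ with a subset of a quotient of $\XX$.

\subsection{The gauge group}
For a diffeomorphism $\theta$ of $M$ let $\theta_t:=\delta_t^{-1}\circ\theta\circ\delta_t$. Let $\GG$ be the group of those $\theta$ that are locally $c^{\ell+1}$ and for which $\theta_t$ extends to a $c^{\ell+1}$ map on $A\times[0,1]$ with $\theta_0=\id$. We use the topology of convergence in these spaces. Let $\exp$ be the exponential map of a fixed smooth metric that is conical on $\{r\ge2\}$. It commutes with $\delta_t$ on the end, so $Y\mapsto\exp Y$ identifies small vector fields $Y\in\Co^{\ell+1}_1$ with a neighborhood of $\id$ in $\GG$.

The group $\GG$ acts continuously on $\XX$ by pullback and preserves $\Pi$. Indeed, in space-time the relation $p'=\theta^*p$ says that $g'(t)=\theta_t^*g(t)$ and
\begin{equation}\label{eq_theta_t}
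\partial_t\theta_t=W\circ\theta_t-d\theta_t(W') .
\end{equation}

\begin{Lemma}\label{Lem_action}
\begin{enumerate}[label=(\alph*)]
\item Let $p,p'\in\XX$ and $p'=\theta^*p$ for a $C^1$-diffeomorphism with $\theta_t\to\id$ uniformly on $A$ as $t\to0$. Then $\theta\in\GG$.
\item The action of $\GG$ is free. If $p_i$ and $\theta_i^*p_i$ converge in $\XX$, then a subsequence of $\theta_i$ converges in $\GG$. In particular, $\XX/\GG$ is Hausdorff and second countable.
\end{enumerate}
\end{Lemma}

\begin{proof}
The isometries $\theta$ and $\theta_t$ are $C^2$, and in coordinates they satisfy
\begin{equation}\label{eq_theta_xx}
\partial_i\partial_j\theta^a=\Gamma'^{\,c}_{ij}\,\partial_c\theta^a-(\Gamma^a_{bc}\circ\theta)\,\partial_i\theta^b\,\partial_j\theta^c .
\end{equation}
By \eqref{eq_theta_t} we have $\theta_t=\psi_t\circ(\psi'_t)^{-1}$, where $\psi_t,\psi'_t$ are the flows of $W,W'$ starting at time $0$. So $\theta_t$ moves points of $A$ by at most $Ct$ for small $t$. Being isometries, $\theta$ and $\theta_t$ are then bounded in $C^1$ on compact sets. Bootstrapping \eqref{eq_theta_t} and \eqref{eq_theta_xx} gives $c^{\ell+1}$ regularity, with bounds that depend only on bounds for $p$ and $p'$. This proves (a).

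In (b), a subsequence of $\theta_i$, and of $\theta_i^{-1}$, therefore converges in $c^\ell$. The right-hand sides of \eqref{eq_theta_t} and \eqref{eq_theta_xx} then converge in $c^{\ell-1}$, so the convergence holds in $\GG$. If $p'=p$, then $\theta_t=\id$ for small $t$. So the isometry $\theta$ is the identity on an open set, and hence everywhere.
\end{proof}

\subsection{Regularity at infinity}

\begin{Lemma}\label{Lem_regularity}
Let $\gamma\in\Cone^k$.
\begin{enumerate}[label=(\alph*)]
\item Every class in $\MM(\gamma)$ has a representative with $V=V_0$ on $\{r\ge2\}$ such that $g$ and $V$ are $C^{k-6}$ on $M$ and $g(t)$ is $C^{k-6}$ on $A\times[0,1]$. This representative lies in $\XX^+$.
\item The resulting map $\MM(\gamma)\to\{p\in\XX:E(p)=0,\ \Pi(p)=\gamma\}/\GG$ is a bijection.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The soliton equation and the contracted Bianchi identity give
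\begin{equation}\label{eq_Bianchi}
\triangle V+\Ric(V)=0 .
\end{equation}
In harmonic coordinates, $E(p)=0$ and \eqref{eq_Bianchi} form an elliptic system. So $g$ and $V$ are smooth in the harmonic atlas, as in \cite{DK}.

For small $t$, the family $g(t)$ is a Ricci flow near $A$, and it converges to $\gamma$ in $C^2$ as $t\to0$. Since $\partial^2g$ and $\partial_tg$ are bounded, it is $C^{3/2}$ up to $t=0$. On a small coordinate ball, solve $\partial_tx=\triangle_{g(t)}x$ with the coordinate functions as initial value. Then $x$ is $C^{5/2}$, and it is a local diffeomorphism for a short time. The metrics $\tilde g=x_*g(t)$ are $C^{3/2}$ up to $t=0$ and smooth for $t>0$. They solve the Ricci--DeTurck equation
\[ \partial_t\tilde g=\tilde g^{ab}\partial_a\partial_b\tilde g+\tilde g^{-1}*\tilde g^{-1}*\partial\tilde g*\partial\tilde g,\qquad \tilde g(0)=\gamma . \]
Repeated use of (S) gives $\tilde g\in C^{k-1}$. The map $x$ solves the ordinary differential equation $\partial_tx=-(\tilde g^{ab}\tilde\Gamma_{ab})(x,t)$. So $x\in C^{k-2}$, and $g(t)=x^*\tilde g\in C^{k-3}$ up to $t=0$.

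In particular, the harmonic atlas is $C^{k-3}$-compatible with the given one near infinity. After smoothing the identity map between the two atlases on a compact set, we may assume $g,V\in C^{k-4}$. Finally, let $\Phi_s,\Phi^0_s$ be the flows of $V,V_0$. For large $s$, the diffeomorphism $\Phi_s\circ\Phi^0_{-s}$ is the identity near infinity and pulls $V$ back to $V_0$ on $\{r\ge2\}$.

(b) The map is well defined by Lemma~\ref{Lem_action}(a). It is injective, because $W=W'=0$ in \eqref{eq_theta_t} forces $\theta=\id$ near infinity.

Now let $p\in\XX$ solve $E(p)=0$ and $\Pi(p)=\gamma$. The flow $\psi_t$ of $W$ is $c^{\ell-1}$ and commutes with scaling. So $\psi_t=\delta_t^{-1}\circ\psi\circ\delta_t$ for a map $\psi=\exp Y$ defined near infinity, where $|Y|+|\nabla Y|\to0$. Cutting off $Y$ far out makes $\psi$ a diffeomorphism of $M$. By \eqref{eq_theta_t}, the vector field of $\psi^*p$ equals $V_0$ near infinity. Since $\ell-2>2$, the pair $\psi^*p$ satisfies Definition~\ref{Def_M}. By Lemma~\ref{Lem_action}(a), its representative from (a) lies in the $\GG$-orbit of $p$.
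\end{proof}

From now on, elements of $\MM(\gamma)$ are represented by pairs in $\XX^+$.

\section{The gradient condition and the scalar curvature}\label{sec_gradient}

\subsection{Proof of Theorem~\ref{Thm_gradient}}
On a soliton, the symmetric part of $\nabla V$ is $-\Ric-\frac12g$. So on vector fields, taken with degree $1$, we have
\begin{equation}\label{eq_H_vector}
H_pY=\triangle Y+\Ric(Y)-\LL_VY .
\end{equation}
By \eqref{eq_Bianchi}, $H_pV=0$. For any function $v$ we have
\[ \triangle\nabla v=\nabla\triangle v+\Ric(\nabla v),\qquad \LL_V\nabla v=\nabla(Vv)+2\Ric(\nabla v)+\nabla v , \]
and therefore
\[ H_p\nabla v=\nabla(\triangle_Vv-v). \]
By Lemma~\ref{Lem_heat} there is a function $v\in\CC^\ell_2$ with $\triangle_Vv=v$ and initial value $-\frac14r^2$. Since $\gamma$ is a cone, $\nabla v$ has initial value $-\frac12r\partial_r$, and so does $V$. Thus $V-\nabla v\in\Co^{\ell-1}_1$ is in the kernel of $H_p$. By Lemma~\ref{Lem_heat}, $V=\nabla v$. \qed

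\subsection{Basic identities and the sign of the scalar curvature}
We normalize the potential by $F:=-f:=-v-2$. Then $F\in\CC^\ell_2$ has initial value $\frac14r^2$. The equation for $v$ and the trace of the soliton equation give
\begin{equation}\label{eq_identities}
\triangle_fF=F+2,\qquad \triangle F=R+2,\qquad F=R+|\nabla F|^2 .
\end{equation}
Since $F\to\infty$, the first identity and the strong maximum principle imply $F+2>0$. We also recall that $\triangle_fR+R=-2|{\Ric}|^2\le-\frac12R^2$.

\begin{Lemma}\label{Lem_scal}
If $\gamma\in\Cone^k_{R\ge0}$, then every soliton in $\MM(\gamma)$ has $R\ge0$. Hence $\Pi^{-1}(\gamma)=\MM(\gamma)$.
\end{Lemma}

\begin{proof}
Let $w(F):=\int_0^1e^{-sF}ds>0$. Integration by parts gives
\[ Fw''+(F+2)w'+w=0,\qquad \tfrac12w-w''=\tfrac12(F+2)\int_0^1s(1-s)e^{-sF}ds>0 . \]
For the operator $J:=\triangle_f+1+\frac12R$ we have $JR\le0$, and \eqref{eq_identities} gives $Jw=R(\frac12w-w'')$. Since $r^2w\to4$ and $R_\gamma\ge0$, the function $q:=R/w$ has non-negative lower limit at infinity. If it were negative somewhere, it would have a negative minimum. At that point
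\[ 0\ge J(qw)\ge q\,Jw=q^2w\,(\tfrac12w-w'')>0 , \]
which is absurd.
\end{proof}

\section{Properness of $\Pi$}\label{sec_proper}

\subsection{Statement of the main result}

\begin{Proposition}\label{Prop_proper}
Let $\gamma_i\to\gamma$ in $\Cone^k_{R\ge0}$ and consider elements of $\MM(\gamma_i)$. After passing to a subsequence, they have representatives $p_i=(g_i,V_i)$, with $V_i=V_0$ outside a fixed compact set, that converge in $\XX^+$ to a representative of an element of $\MM(\gamma)$.
\end{Proposition}

So $\Pi$ is proper for the topology induced from $(\XX/\GG)\times\Cone^k$. The convergence in the proposition also implies convergence in the metric of \cite[Section~3]{BC}.

\subsection{Excluding ALE spaces}

\begin{Lemma}\label{Lem_ALE}
Let $\Omega$ be the compact core of a non-flat, Ricci-flat ALE 4-manifold, with $\partial\Omega=S^3/\Gamma$. Then $\Omega$ does not embed in $\hat M$.
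\end{Lemma}

\begin{proof}
Suppose it does, and let $\Omega'$ be the closure of its complement. The group $G:=H_1(\Omega)$ is finite, since $\Ric\geq0$ and Euclidean volume growth force $\pi_1$ to be finite \cite{An90}. So $G$ maps to zero in $H_1(\hat M)$, and in particular $\Omega$ is orientable.

We have $H_2(\partial\Omega)=H_2(\hat M)=0$. The Mayer--Vietoris sequence shows that $H_2(\Omega)=0$, and that $H_1(\partial\Omega)\to G\oplus H_1(\Omega')$ is injective with image containing $G\oplus0$. So $H_1(\partial\Omega)\to G$ is a split surjection. Its kernel is $H_2(\Omega,\partial\Omega)\cong H^2(\Omega)\cong G$. Thus the abelianization of $\Gamma$ is $G\oplus G$.

By the classification of spherical space forms \cite{Wo}, this abelianization is cyclic unless $\Gamma\cong Q_{8m}\times\IZ_n$ with $n$ odd, in which case it is $\IZ_2^2\times\IZ_n$. It is trivial only for the trivial and the binary icosahedral group. By volume comparison, $\Gamma$ is not trivial. So $\Gamma$ is conjugate in $O(4)$ to a subgroup of $SU(2)$ with Dynkin diagram $D_j$, $j\ge4$, or $E_j$, $j=8$.

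Every oriented Ricci-flat ALE 4-manifold with group $\Gamma$ satisfies
\[ 2\big(\chi-|\Gamma|^{-1}\big)\ge3\,|\tau-\eta| , \]
with equality in the hyperk\"ahler case \cite{Na}. Here $\chi$ is the Euler characteristic, $\tau$ is the signature, and $|\eta|$ depends only on $\Gamma$. Kronheimer's space \cite{Kr} has $\chi=j+1$ and $|\tau|=j$, which gives $3|\eta|\ge j-2+2|\Gamma|^{-1}>2$. But $\Omega$ has $\chi=1$ and $\tau=0$, which gives $3|\eta|<2$.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop_proper}}
Choose representatives as in Lemma~\ref{Lem_regularity}(a). They are gradient, with $R\ge0$ and hence $F\ge0$. We often drop the index $i$. All constants are independent of it.

\medskip\emph{Step 1: The end.}
We use pseudolocality in the following form \cite[Theorem~1.2]{Lu}. Suppose that a complete Ricci flow with bounded curvature initially has $|{\Rm}|\le\rho^{-2}$ on a ball $B(x,\rho)$ of volume at least $c\rho^4$. Then $|{\Rm}|(x,t)\le(\eps\rho)^{-2}$ for $t\le(\eps\rho)^2$, where $\eps=\eps(c)>0$.

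The Ricci flow generated by the soliton equals $g(t)$ on $\{r\ge2\}$ for $t\le1$. Lift it to $\hat M$ and apply pseudolocality from initial times that tend to $0$. We obtain a uniform curvature bound near $A$ on a uniform time interval $[0,t_0]$. The local estimates of Shi, in the version in which initial bounds on the derivatives of the curvature persist \cite[Theorem~14.16]{Chow}, then bound $|\nabla^j\Rm|$ for $j\le10$. Integrating $\partial_tg=-2\Ric$ gives a uniform $C^{10}$ bound for $g(t)$ on $A\times[0,t_0]$, and $|g(t)-\gamma_i|\le Ct$. So there is a uniform $R_0$ such that $g$ is uniformly close to $\gamma_i$, with uniform scale-invariant derivative bounds, on $\{r\ge R_0/2\}$. Let $K:=\{r\le R_0\}$.

\medskip\emph{Step 2: Diameter and volume.}
On $\partial K$ we have $F=R+|V|^2\le C$. Since $\triangle F>0$, we get $F\le C$ on $K$, and \eqref{eq_identities} gives $|\nabla f|\le C$ on $K$.

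We now use the comparison theorems of Wei and Wylie \cite[Theorems 1.1, 1.2]{WW}. Suppose that $\Ric+\nabla^2f\geq-\frac12g$ and $|\nabla f|\le a$ on a ball $B(x,D)$, and let $\rho=\dist(x,\cdot)$. Then $\triangle_f\rho$ exceeds its value in the space of constant curvature $-\frac16$ by at most $a$. Ratios of $e^{-f}dg$-volumes of concentric balls exceed their values in that space by a factor of at most $e^{aD}$. Both statements are proved along minimizing geodesics, so they hold on the orbifold $M$.

Let $x\in K$ and $D:=\dist(x,\partial K)$. On $B(x,D)$ we have $\triangle_f\sqrt{1+\rho^2}\le C_1$ in the barrier sense, whereas $\triangle_fF\ge2$. So $F-C_1^{-1}\sqrt{1+\rho^2}$ attains its maximum on the boundary of this ball. Comparing with the value at $x$ gives
\[ D\le 1+C_1\max_KF\le C . \]
The set $K$ is connected, and the finitely many components of $\partial K$ have bounded diameter. So $K$ has bounded diameter. A ball of uniform radius around $x$ now contains a unit ball in the end. By volume comparison,
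\begin{equation}\label{eq_noncollapse}
|B(x,s)|\ge cs^4\qquad\text{for all }x\in M,\ s\le1 .
\end{equation}

\emph{Step 3: Curvature.}
Suppose that $\max|{\Rm}_{g_i}|\to\infty$ along a subsequence. The maxima are attained in $K$. Lift to $\hat M$, which does not decrease volumes of balls, and rescale so that the maximum is $1$. By Shi's estimates and \eqref{eq_noncollapse}, a subsequence converges smoothly to a complete, non-flat manifold with Euclidean volume growth. After rescaling, $df\to0$ locally uniformly, so the soliton equation shows that the limit is Ricci-flat. A Ricci-flat 4-manifold with Euclidean volume growth has square-integrable curvature \cite{CN} and is therefore ALE \cite{BKN}. Its core embeds in $\hat M$, which contradicts Lemma~\ref{Lem_ALE}.

\medskip\emph{Step 4: The limit.}
The curvature is now uniformly bounded, and by Shi's estimates so are its derivatives. The same holds locally for $V_i$, since $\nabla V_i=-\Ric-\frac12g_i$. By \eqref{eq_noncollapse} and the compactness theorem for orbifolds \cite[Section~4]{KL}, a subsequence of the solitons, based at a point of $\partial K$, converges smoothly to a soliton on an orbifold $M_\infty$. Let $\psi_i$ be the corresponding maps from an exhaustion of $M_\infty$ into $M$.

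By Step 1 we may assume that $g_i$ converges in $C^9_{\mathrm{loc}}$ on $\{r\geq R_0\}$. By \eqref{eq_theta_xx} and Arzel\`a--Ascoli, we may then assume that $\psi_i^{-1}$ converges there in $C^8_{\mathrm{loc}}$ to an embedding $\psi^{-1}$. Its image has relatively compact complement, because the diameter of $K$ is bounded. Interpolate between $\psi_i$ and $\psi$ over $\{R_0+1\le r\le R_0+2\}$. For large $i$ this gives diffeomorphisms $\psi_i':M_\infty\to M$ that all agree outside a fixed compact set.

Fix a large $i_0$ and pull $p_i$ back by $\psi'_i\circ(\psi'_{i_0})^{-1}$. The new representatives converge in $C^7_{\mathrm{loc}}$ and are unchanged outside a fixed compact set. By Step 1 they converge in $\XX^+$. The limit is a soliton asymptotic to $\gamma$. \qed

\section{The Einstein operator}\label{sec_L}

\subsection{Sign and index}
Let $p\in\XX$, and let $B:\Co^\ell_0\to\CC^{\ell-2}_{-2}$ be an invertible operator on symmetric 2-tensors such that $B-H_p$ is compact. We define $\sgn B\in\{\pm1\}$ to be the Leray--Schauder degree of $H_p^{-1}B$. It is locally constant in $(p,B)$. At a soliton we have $L_p=H_p+2\Rm$, so $L_p-H_p$ is compact and $L_p$ is Fredholm of index zero. Let $H^1_f$ be the Sobolev space of the measure $e^{-f}dg$.

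\begin{Lemma}\label{Lem_L}
Let $p\in\XX^+$ be a soliton.
\begin{enumerate}[label=(\alph*)]
\item If $h\in\Co^\ell_0$ and $L_ph$ has compact support, then $h\in H^1_f$.
\item The kernel of $L_p$ in $\Co^\ell_0$ equals its kernel in $L^2(e^{-f}dg)$. The index of $-L_p$ is finite. If the kernel is trivial, then $\sgn L_p=(-1)^{\idx(-L_p)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $L=L_p$, and let $|{\Rm}|=O(r^{-2})$ denote the operator norm. By \eqref{eq_barrier} there is a smooth, compactly supported $\beta\ge0$ with
\[ (\triangle_f+2|{\Rm}|-\beta)\,r^a\le-\tfrac14r^a\qquad\text{for }a=-1,-2 . \]
By the maximum principle, the operators $\triangle_f-\tau\beta$ and $\triangle_f-\beta+2\tau\Rm$ are injective on $\Co^\ell_0$ for $\tau\in[0,1]$. So $L-\beta$ is invertible and $\sgn(L-\beta)=1$.

The positive supersolution $r^{-1}$ and Kato's inequality show that
\[ q(h):=\int_M\big(|\nabla h|^2-2\langle\Rm h,h\rangle+\beta|h|^2\big)e^{-f}dg\ \ge\ \tfrac14\int_M|h|^2e^{-f}dg . \]
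Hence $q$ is equivalent to the square of the $H^1_f$-norm. Let $S\in c^{\ell-2}$ have compact support. The Dirichlet solutions of $(\beta-L)h=S$ on $\{r\le\rho\}$ converge in $H^1_f$ as $\rho\to\infty$, and they are bounded by $Cr^{-2}$. So the weak solution in $H^1_f$ coincides with the solution in $\Co^\ell_0$. Writing $h=(\beta-L)^{-1}(\beta h-Lh)$ proves (a).

The operator $T:=(\beta-L)^{-1}\beta$ is compact on both $\Co^\ell_0$ and $H^1_f$, and on $H^1_f$ it is self-adjoint with respect to $q$. A generalized eigenvector with non-zero eigenvalue lies in the image of $T$. By local elliptic regularity and the previous paragraph, it belongs to both spaces. So the non-zero spectra on the two spaces agree, with algebraic multiplicities.

Now $L=(L-\beta)(1-T)$. So the kernels of $L$ in $\Co^\ell_0$ and $H^1_f$ agree, and the latter is the kernel in $L^2(e^{-f}dg)$ by the usual cutoff argument. Let $n$ be the number of eigenvalues of $T$ greater than $1$. The quadratic form of $-L$ is $q((1-T)h,h)$, so its index is $n$. If $1$ is not an eigenvalue, then $\sgn L=(-1)^n$ by the Leray--Schauder formula.
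\end{proof}

\subsection{Removing the cokernel}
Let $e:N\to S^{n-1}\subset\IR^n$ be a smooth embedding. For $p\in\XX$, Lemma~\ref{Lem_heat} gives a unique map $u_p:M\to\IR^n$ in $\CC^\ell_1$ with $H_pu_p=0$ and initial value $r\,e$. It depends smoothly on $p$, and $u_{\theta^*p}=u_p\circ\theta$ for $\theta\in\GG$. Since $u_p^{[1]}(t)\to r\,e$ in $C^1$, the map $u_p$ is proper, and it is an embedding outside a compact set.

\begin{Definition}
A \textbf{perturbation} is a finite sum $\sigma$ of maps of the form $p\mapsto u_p^*\kappa$. Here $e$ is any embedding as above, and $\kappa$ is any smooth, compactly supported symmetric 2-tensor on $\IR^n$. A finite dimensional vector space $\KK$ of perturbations is \textbf{sufficient} at a soliton $p$ if
\[ L_p(\Co^\ell_0)+\{\sigma(p):\sigma\in\KK\}=\CC^{\ell-2}_{-2}. \]
\end{Definition}

Perturbations are $\GG$-equivariant. Near a given $p$ they are smooth maps into the $c^{\ell-1}$ tensors supported in a fixed compact set. So their derivatives are compact operators into $\CC^{\ell-2}_{-2}$.

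\begin{Lemma}\label{Lem_sufficient}
Every soliton $p\in\XX^+$ has a sufficient space of perturbations.
\end{Lemma}

\begin{proof}
Let $0\ne h\in\ker L_p$. By unique continuation \cite{Ar}, $h$ vanishes on no open set. Pick a point $x$ far out with $h(x)\ne0$. For a suitable $\kappa$ supported near $u_p(x)$, the function $\langle u_p^*\kappa,h\rangle$ is non-negative, and it is positive at $x$. So the functionals $h\mapsto\int\langle\sigma(p),h\rangle e^{-f}dg$ separate the points of $\ker L_p$. Choose $\KK$ so that this pairing between $\KK$ and $\ker L_p$ is perfect.

Suppose that $\sigma(p)=L_ph'$ with $\sigma\in\KK$ and $h'\in\Co^\ell_0$. Then $h'\in H^1_f$ by Lemma~\ref{Lem_L}(a). So $\sigma(p)$ is orthogonal to $\ker L_p$, and $\sigma=0$. Since $L_p$ has Fredholm index zero, $\KK$ is sufficient.
\end{proof}

\section{The DeTurck gauge}\label{sec_gauge}
For $p=(g,V)\in\XX$ and a background $b=(g_b,V_b)\in\XX^+$ define
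\[ \mathcal P(p,b):=V-V_b+g^{ij}\big(\Gamma_{ij}(g)-\Gamma_{ij}(g_b)\big)\in\CC^{\ell-1}_{-1},\qquad \Sl_b:=\{p:\mathcal P(p,b)=0\}. \]
The expression $\mathcal P$ is natural under simultaneous pullback of $p$ and $b$. A pair in $\Sl_b$ is determined by its metric, and we denote it by $p_b(g)$.

\begin{Lemma}\label{Lem_slice}
Let $p_0\in\XX^+$ be a soliton. It has neighborhoods $\mathcal N\subset\XX$ and $\mathcal B\subset\XX^+$ such that:
\begin{enumerate}[label=(\alph*)]
\item There is a continuous map $\theta:\mathcal N\times\mathcal B\to\GG$ with $\theta(p,b)_*p\in\Sl_b$, and $\theta(p,b)=\id$ if $p\in\Sl_b$.
\item For $b\in\mathcal B$, each $\GG$-orbit meets $\Sl_b\cap\mathcal N$ at most once.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider $\mathcal P(p,(\exp Y)^*b)$ for small $Y\in\Co^{\ell+1}_1$. This map is $C^1$, because $b$ has one more derivative than $p$. At $(Y,p,b)=(0,p_0,p_0)$ it vanishes, and by \eqref{eq_H_vector} its derivative in $Y$ is
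\[ Y\longmapsto\LL_VY-\triangle Y-\Ric(Y)=-H_{p_0}Y . \]
This is invertible by Lemma~\ref{Lem_heat}. By the Implicit Function Theorem, the equation $\mathcal P(p,\theta^*b)=0$ has a unique solution $\theta$ near $\id$, and it is continuous in $(p,b)$. This proves (a).

If (b) failed for all neighborhoods, there would be $b_i\to p_0$ and $\theta_i\ne\id$ such that $p_i$ and $p_i'=\theta_i^*p_i$ lie in $\Sl_{b_i}$ and tend to $p_0$. By Lemma~\ref{Lem_action}(b), $\theta_i\to\id$. But $\mathcal P(p_i',\theta_i^*b_i)=0=\mathcal P(p_i',b_i)$, which contradicts uniqueness.
\end{proof}

\section{The main argument}\label{sec_main}

\subsection{The manifold of perturbed solutions}
Let $\gamma_s$, $s\in[0,1]$, be a line segment in $\Cone^k_{R\ge0}$, possibly constant. Extend it affinely to an open interval $I\supset[0,1]$ on which $\gamma_s\in\Cone^k$. For a finite dimensional space $\KK$ of perturbations let
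\begin{gather*}
P:=\big\{(p,\sigma,s)\in\XX\times\KK\times I\ :\ E(p)=\sigma(p),\ \Pi(p)=\gamma_s\big\}\big/\GG,\\
\pi:P\to\KK\times I,\qquad \pi([p],\sigma,s):=(\sigma,s).
\end{gather*}
This is our extension of $\Pi$. By Lemma~\ref{Lem_regularity}(b), the set $Z:=\pi^{-1}(\{0\}\times[0,1])$ is the disjoint union of the $\MM(\gamma_s)$, $s\in[0,1]$. Proposition~\ref{Prop_proper} shows that $Z$ is compact. It also shows the following.
\begin{itemize}
\item[($*$)] If $z_i\to z$ in $Z$, then a subsequence has representatives that converge in $\XX^+$ to a representative of $z$.
\end{itemize}
Surjectivity is an open condition on operators. So by ($*$), Lemma~\ref{Lem_sufficient} and compactness, there is a space $\KK$ that is sufficient at all points of $Z$. Fix such a space.

\begin{Proposition}\label{Prop_manifold}
Some neighborhood of $Z$ in $P$ is a topological manifold of dimension $\dim\KK+1$. An orientation of $\KK\times I$ determines an orientation of this manifold near $Z$.
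\end{Proposition}

\begin{proof}
\emph{Charts.} Let $(p_0,0,s_0)$ represent a point of $Z$, with $p_0=(g_0,V)\in\XX^+$. Write the metrics with initial value $\gamma_s$ as $g=g_0+\chi(\gamma_s-\gamma_{s_0})+h$, where $h\in\Co^\ell_0$ and $\chi$ is a cutoff function that equals $1$ on $\{r\ge2\}$. For $b\in\XX^+$ near $p_0$ set
\[ Q_b(h,\sigma,s):=-2\big(E(p_b(g))-\sigma(p_b(g))\big)\in\CC^{\ell-2}_{-2}. \]
This map is smooth, and it depends continuously on $b$, together with its derivative. In space-time, $-2E(p_b(g))=0$ is the Ricci--DeTurck equation, whose principal part is $g^{ij}\partial_i\partial_j-\partial_t$. Lower order terms and the derivative of $\sigma$ are compact. So $D_hQ_b-H_{p_b(g)}$ is compact. For $b=p_0$, the usual linearization at $(0,0,s_0)$ gives
\[ D_hQ_{p_0}=\triangle_f+2\Rm=L_{p_0}. \]

Since $\KK$ is sufficient, the derivative of $Q_b$ in $(h,\sigma)$ is onto in a neighborhood of $(0,0,s_0)$, for all $b$ near $p_0$. By the Implicit Function Theorem, the zero set $\Sigma_b$ of $Q_b$ in a suitable neighborhood is a smooth manifold of dimension $\dim\KK+1$. It is a graph over a fixed ball and depends continuously on $b$. Its slices $\{s=\mathrm{const}\}$ are smooth submanifolds.

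The natural map $\Sigma_b\to P$ is continuous. It is injective by Lemma~\ref{Lem_slice}(b) and open by Lemma~\ref{Lem_slice}(a). So it is a chart. By Lemma~\ref{Lem_action}(b), the union of these charts is a topological manifold.

\medskip\emph{Orientation of a chart.} At a point of $\Sigma_b$, with pair $p$, the tangent space is $\ker DQ_b$. Let $\lambda:\ker DQ_b\to\KK\times\IR$ be an isomorphism, and extend it to a bounded map $\bar\lambda$ on $\Co^\ell_0\times\KK\times\IR$. Then $(H_p^{-1}DQ_b,\bar\lambda)$ is an invertible, compact perturbation of the identity of this space. We declare $\lambda$ to be orientation preserving if this operator has Leray--Schauder degree $1$.

The extensions $\bar\lambda$ form a convex set, and composing $\lambda$ with a matrix multiplies the degree by the sign of its determinant. So this rule defines an orientation of $\Sigma_b$, which is continuous in the point and in $b$. A different parametrization of $g$ by $(h,s)$ changes the operator by a shear, which has degree $1$. Taking for $\bar\lambda$ the projection to $\KK\times\IR$, we see:
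\begin{equation}\label{eq_local_sign}
\text{where $D_hQ_b$ is invertible, $\pi|_{\Sigma_b}$ has local degree $\sgn D_hQ_b$.}
\end{equation}

\emph{Orientation along $Z$.} At $z\in Z$, choose a representative $p_0\in\XX^+$ and use the orientation of the chart $\Sigma_{p_0}$. This does not depend on the representative, since pullback by an element of $\GG$ is linear and intertwines the slices, the maps $Q$ and the operators $H$.

To prove continuity, let $z_i\to z$. By ($*$) we may assume that there are representatives $p_i\to p_0$ in $\XX^+$. For large $i$ consider the backgrounds $b_\tau=(1-\tau)p_0+\tau p_i$, $\tau\in[0,1]$. The charts $\Sigma_{b_\tau}$ form a continuous family of oriented open embeddings of a ball into $P$. By Lemma~\ref{Lem_slice}(a), they all contain $z_i$, at a point that depends continuously on $\tau$. So they all induce the same orientation at $z_i$. In other words, the orientation that we chose at $z_i$ is the one given by the chart $\Sigma_{p_0}$.

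We have constructed a continuous section of the orientation cover over the compact set $Z$. It extends to a neighborhood of $Z$.
\end{proof}

\subsection{Definition of the expander degree}
Let $U$ be a relatively compact, open neighborhood of $Z$ in the oriented manifold from Proposition~\ref{Prop_manifold}. The compact set $\pi(\partial U)$ is disjoint from $\{0\}\times[0,1]$. So the Brouwer degree of $\pi|_U$ over $(0,s)$ is defined \cite[Chapter~VIII]{Do}, and it is the same integer $D$ for all $s\in[0,1]$.

\begin{Lemma}\label{Lem_degree}
For each $s\in[0,1]$, the integer $D$ depends only on the cone $\gamma_s$, and not on the segment, on $\KK$ or on $U$.
\end{Lemma}

\begin{proof}
Cover $\MM(\gamma_s)$ by finitely many charts $\Sigma_b$ whose backgrounds $b$ represent points of $\MM(\gamma_s)$. Take them so small that they lie in $U$ and carry its orientation. Since $\overline U$ is compact, they contain $\pi^{-1}(\sigma,s)\cap U$ for all small $\sigma$. Apply Sard's Theorem to the projections from their slices at $s$ to $\KK$. For almost every small $\sigma$, the operators $D_hQ_b$ are then invertible at all points of this preimage. By \eqref{eq_local_sign},
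\begin{equation}\label{eq_count}
D=\sum\sgn D_hQ_b ,
\end{equation}
where the sum runs over the classes of solutions of $E(p)=\sigma(p)$, $\Pi(p)=\gamma_s$ in these charts, each counted once.

The right-hand side involves only $\gamma_s$, the one perturbation $\sigma$, the backgrounds $b$ and small neighborhoods of them. Given a second segment through $\gamma_s$, with a sufficient space $\KK'\supset\KK$ and a neighborhood $U'$, we can make these choices so that \eqref{eq_count} holds for both sets of data. So the two degrees agree. Finally, any two sufficient spaces lie in a common one.
\end{proof}

\begin{Definition}
For $\gamma\in\Cone^k_{R\ge0}$, we let $\deg(X,\gamma)$ be the integer $D$ for any segment in $\Cone^k_{R\ge0}$ through $\gamma$, for example the constant one.
\end{Definition}

By construction, $\deg(X,\cdot)$ is constant along line segments in $\Cone^k_{R\ge0}$.

\subsection{The flat cone}

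\begin{Lemma}\label{Lem_flat}
Suppose that $N=S^3$, that $\gamma$ is the Euclidean cone, with Cartesian coordinates $x^1,\dots,x^4$, and that $p\in\MM(\gamma)$. Let $u=(u^1,\dots,u^4)$ solve $\triangle_fu=\frac12u$ with initial value $x$. Then $u:M\to\IR^4$ is an isometry, $F=\frac14|u|^2$, and $u=x$ near infinity.
\end{Lemma}

\begin{proof}
Bochner's formula gives $\triangle_f|\nabla u^i|^2=2|\nabla^2u^i|^2$. Since $|\nabla u^i|\to1$ at infinity, we get $|\nabla u^i|\le1$. The function $w:=\frac14|u|^2-F$ lies in $\Co^\ell_2$, so it is bounded. By \eqref{eq_identities},
\[ \triangle_fw=w+\tfrac12\big(|\nabla u|^2-4\big)\le w . \]
Comparison with $-\eps(F+2)$ shows that $w\ge0$.

The map $u$ has a zero. Otherwise $u/|u|$ would extend a map of degree one from a large sphere over the compact region inside it. This is impossible modulo $2$, because $u/|u|$ would be almost constant near each singular point. At a zero of $u$ we have $w=-F\le0$, by Lemma~\ref{Lem_scal}.

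The strong maximum principle gives $w\equiv0$. Hence $|\nabla u^i|\equiv1$ and $\nabla^2u^i\equiv0$. The parallel fields $\nabla u^i$ are orthonormal, since they are so at infinity. So $M$ has no singular points, and $u$ is a local isometry from a complete manifold to $\IR^4$, hence an isometry. Finally, $Vu=-\frac12u$ and $V=V_0$ near infinity. So $u$ is homogeneous there and equals its initial value.
\end{proof}

\subsection{Proofs of the theorems from Subsection~\ref{subsec_results}}
Theorem~\ref{Thm_gradient} was proved in Section~\ref{sec_gradient}.

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
Assertion (a) is Proposition~\ref{Prop_proper}, and assertion (b) is Lemma~\ref{Lem_degree}.

For (c) we use, as \cite{BC} does, that the space of metrics of positive scalar curvature on $N$ is connected. For a closed, connected, orientable 3-manifold this space is empty or contractible \cite{BK}. The same holds for metrics that are invariant under a compact group \cite{CL}, which covers non-orientable components of $N$ through their orientation covers.

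The cone over $h$ has scalar curvature $r^{-2}(R_h-6)$. By scaling and smoothing, the open set $\{R_h>6\}$ is connected, so any two of its points are joined by a polygon. Every $h$ with $R_h\ge6$ is joined to this set by the segment from $h$ to $\frac12h$. So $\deg(X,\cdot)$ is constant. The construction does not involve $k$. A diffeomorphism of orbifolds that respects the collars carries all of our objects to their counterparts, and collars are unique up to diffeomorphism. This proves (c).

In (d), Lemma~\ref{Lem_L} shows that $\KK=0$ is sufficient for the constant segment. The slices of the charts are then points, so the compact set $\MM(\gamma)$ is finite. By \eqref{eq_count}, $\deg(X,\gamma)=\sum_p\sgn L_p$, and the formula follows from Lemma~\ref{Lem_L}(b). If $\MM(\gamma)$ is empty, the sum is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_disk} and Corollary~\ref{Cor_exist}]
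Let $X=D^4/\Gamma$ and let $\gamma$ be the flat cone. Lift an element of $\MM(\gamma)$ to $\IR^4$. The map $u$ of Lemma~\ref{Lem_flat} is $\Gamma$-equivariant by uniqueness. So it descends to an equivalence with the Gaussian soliton on $\IR^4/\Gamma$, and $\MM(\gamma)$ is a single point. At this point $L_p=H_p$ is invertible with sign $1$. So $\deg_{\exp}(D^4/\Gamma)=1$. The corollary follows from Theorem~\ref{Thm_main}(d).

Now suppose that $X$ has a finite orbifold cover with boundary $S^3$. Then $N$ carries a round metric, by elliptization. Let $\gamma$ be the flat cone over it. If $\deg_{\exp}(X)\ne0$, then $\MM(\gamma)$ is not empty. Lemma~\ref{Lem_flat} does not use assumption (2), so it applies to the cover and identifies it with $\IR^4$. The deck transformations are isometries that preserve $F$. So $M=\IR^4/\Gamma$ for a finite linear group $\Gamma$, which acts freely on $S^3$ because the singularities are isolated. Since $u=x$ near infinity, this identification extends to a diffeomorphism $X\approx D^4/\Gamma$.
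\end{proof}

\end{document}
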